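\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{mainconj}[mainthm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
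\newcommand{\shD}{\mathscr D}
\newcommand{\cO}{\mathscr O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\pH}{{}^{p}\mathcal H}

\title{Jump loci in branching problems via monodromic $\mathscr D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a family of parabolically induced Harish-Chandra modules and a reductive spherical subgroup, we prove that the loci of parameters where the branching multiplicity, or any higher homological multiplicity, jumps are unions of affine subspaces with rational direction. These subspaces fall into finitely many classes modulo integral translations, and they are defined over $\Q$ if the inducing module has rational infinitesimal character. For symmetric pairs this describes the jump loci of invariant distribution vectors. We prove the same statement, without any sphericity assumption, for the branching of generalized Verma modules to a compatible reductive subalgebra, and hence for differential symmetry breaking operators.
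\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Parabolically induced representations of a real reductive group come in families indexed by $\lambda\in\C^r$. The number of independent functionals that are invariant under a given subgroup can jump at special values of $\lambda$, and finding these values is a basic task in Kobayashi's program for branching problems \cite{Ko15}. It was carried out by Kobayashi and Speh \cite{KSp} for the spherical principal series of $O(n+1,1)\supset O(n,1)$, and by Clerc \cite{Cl} for conformally invariant trilinear forms. For generalized Verma modules it was carried out in several cases in \cite{KOSS,KP}. Each time, an explicit computation produced a union of affine subspaces with rational equations, often of codimension greater than one.

The general results that we know are of a different kind. They bound the multiplicities \cite{KO,AGM,Ki}, show that higher multiplicities are finite \cite{Ki,Li}, or determine the generic value \cite{vdB,BrD,Fr}. For $p$-adic groups, Cai and Fan \cite{CF} prove upper semicontinuity in the Zariski topology. None of this determines the shape of the jump loci. These loci are cut out by minors of matrices of polynomials, so there is no formal reason for them to be linear, even when they are known to lie in a union of hyperplanes.

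In this paper we determine that shape in general. The answer is the analogue, for branching laws, of the structure theorems for cohomology jump loci of line bundles and local systems \cite{GL,Si,BW} and for rank jumps of hypergeometric systems \cite{MMW}.

\subsection{Parabolically induced representations}\label{subsect:introreal}
Put
\[
\Exp\colon\C^r\to(\C^*)^r,\qquad \lambda\mapsto(e^{-2\pi i\lambda_1},\dots,e^{-2\pi i\lambda_r}).
\]
If $S\subseteq(\C^*)^r$ is a translated subtorus, the connected components of $\Exp^{-1}(S)$ are the $\Z^r$-translates of an affine subspace with rational direction. They are defined over $\Q$ exactly when $S$ is a torsion translate. Given a finite set $\mathfrak S$ of translated subtori, we call a function $m\colon\C^r\to\N$ \emph{$\mathfrak S$-linear} if, for every $k\geq1$, the set $\{m\geq k\}$ is a union of connected components of sets $\Exp^{-1}(S)$ with $S\in\mathfrak S$. Such a union is locally finite.

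We identify algebraic groups with their complex points. Let $G$ be a connected reductive group over $\R$, with Cartan involution $\theta$, and let $K=G^\theta$. Let $H\subseteq G$ be a $\theta$-stable reductive subgroup over $\R$, and put $L=H\cap K$. Recall that $H$ is \emph{spherical} if it has an open orbit on the complex flag variety of $G$. Examples are symmetric subgroups and the diagonal subgroups in the real forms of $GL_{n+1}\times GL_n$ and $SO_{n+1}\times SO_n$.

Let $P$ be a real parabolic subgroup with $\theta$-stable Levi factor $M$, and put $K_M=K\cap M$. Choose characters $\omega_1,\dots,\omega_r$ of $M$ that are trivial on $K_M$ and form a basis of a subgroup of finite index in the group of characters defined over $\R$. Fix an irreducible $(\fm,K_M)$-module $\sigma$. Let $I_\lambda$ be the $(\g,K)$-module induced from $P$ by the twist of $\sigma$ by $\sum_j\lambda_j\,d\omega_j$. We use unnormalized induction; normalizing only shifts $\lambda$ by a rational vector. For a finite-dimensional algebraic representation $F$ of $H$, set
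\[
m_{i,F}(\lambda)=\dim H_i(\h,L;I_\lambda\otimes F).
\]
In particular $m_{0,F}(\lambda)=\dim\Hom_{\h,L}(I_\lambda,F^*)$ is the branching multiplicity.

\begin{mainthm}\label{thm:A}
Assume that $H$ is spherical. There is a finite set $\mathfrak S$ of translated subtori of $(\C^*)^r$ such that $m_{i,F}$ is $\mathfrak S$-linear for all $i$ and all $F$. If the infinitesimal character of $\sigma$ is rational, the members of $\mathfrak S$ can be taken to be torsion translates.
\end{mainthm}

Here an infinitesimal character is rational if it lies in the $\Q$-span of the characters of a maximal torus. In that case all isolated jumps occur at rational parameters, with denominators bounded independently of $i$ and $F$. Let $I_\lambda^\infty$ be the Casselman--Wallach globalization of $I_\lambda$.

\begin{maincor}\label{cor:B}
Let $H$ be the fixed group of an involution of $G$ that is defined over $\R$ and commutes with $\theta$. Then
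\[
\lambda\longmapsto\dim\Hom_{H(\R)}(I^\infty_\lambda,\C)
\]
is $\mathfrak S$-linear, with $\mathfrak S$ as in Theorem \ref{thm:A}.
\end{maincor}

\subsection{Generalized Verma modules}\label{subsect:introverma}
Now let $G'\subseteq G$ be any pair of connected complex reductive groups. A cocharacter $\xi$ of $G'$ defines parabolic subgroups $P\subseteq G$ and $P'=P\cap G'$, whose Lie algebras are the sums of the non-negative weight spaces of $\xi$. This is the \emph{compatible} situation of \cite{Ko12}. Let $M$ and $M'$ be the centralizers of $\xi$, and fix bases $(\omega_j)_{j\leq r}$ and $(\omega'_j)_{j\leq r'}$ of their character groups. For an irreducible algebraic representation $E$ of $M$ and $\lambda\in\C^r$, let $E_\lambda$ be the twist of $E$ by $\sum_j\lambda_j\,d\omega_j$, and put
\[
\mathbb M(E,\lambda)=U(\g)\otimes_{U(\fp)}E_\lambda .
\]
Define $\mathbb M'(E',\mu)$ in the same way for $\g'$.

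\begin{mainthm}\label{thm:C}
There is a finite set $\mathfrak S$ of torsion translated subtori of $(\C^*)^{r+r'}$ such that, for all $E$, $E'$ and $i$, the function
\[
(\lambda,\mu)\longmapsto\dim\Ext^i_{U(\g')}\big(\mathbb M'(E',\mu),\mathbb M(E,\lambda)\big)
\]
is $\mathfrak S$-linear.
\end{mainthm}

For $i=0$ these spaces parametrize the $\g'$-equivariant differential operators from homogeneous bundles on $G/P$ to homogeneous bundles on $G'/P'$, that is, the differential symmetry breaking operators \cite{KP}. Sphericity is not required, so the theorem covers, for instance, multilinear operators with any number of arguments.

Both theorems follow from Theorem \ref{thm:main}, which concerns families of global sections of $\shD$-modules of the form $\cS f^\lambda$. The last step of its proof is the bi-algebraicity argument of Simpson \cite{Si} and Budur--Wang \cite{BW}. Wu \cite{Wu} applies that argument to supports of relative $\shD$-modules that are algebraic only over bounded sets of parameters, and our jump loci are of the same kind.

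The difficulty is that a multiplicity is not a function of $\Exp(\lambda)$, since it is computed by quasi-coherent cohomology and not by de Rham cohomology. We deal with this in two steps. First, the geometric Zuckerman functor \cite{MP,Ki} turns homology with respect to the reductive group $H$ into a direct summand of the quasi-coherent cohomology of a regular holonomic complex on the base affine space. Second, Fourier transforms move any weight of this cohomology into the dominant chamber, where taking global sections is exact. As a result, a multiplicity can only jump where the perverse cohomology of one of finitely many constructible complexes fails to be flat.

\subsection{Smooth multiplicities}
Theorem \ref{thm:A} is a statement about Harish-Chandra modules. It transfers to $I_\lambda^\infty$ whenever $(\h,L)$-equivariant functionals extend continuously, and we use this only for symmetric pairs. We do not prove the following more general statement.

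\begin{mainconj}
If $H$ is reductive and $H(\R)$ has an open orbit on the real flag variety, then $\lambda\mapsto\dim\Hom_{H(\R)}(I^\infty_\lambda,F)$ is $\mathfrak S$-linear for some finite set $\mathfrak S$ of translated subtori.
\end{mainconj}

Section \ref{sect:mon} treats monodromic $\shD$-modules on the base affine space, and Section \ref{sect:flat} constructs the subvarieties of $(\C^*)^r$ that control their cohomology. In Section \ref{sect:linear} we prove the general linearity theorem. Section \ref{sect:appl} applies it to induced representations and to Verma modules.

\section{Monodromic $\shD$-modules on the base affine space}\label{sect:mon}

\subsection{Set-up}
In Sections \ref{sect:mon}--\ref{sect:linear}, $G$ is a connected complex reductive group with simply connected derived group. Fix a Borel subgroup $TN$, let the positive roots be those of $N$, and let $\rho$ be half their sum. Put
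\[
X=G/N,\qquad \pi\colon X\to\cB=G/TN .
\]
The torus $T$ acts on $X$ from the right, so $\ft$ acts by vector fields. A function with $\psi(xt)=\nu(t)\psi(x)$ has eigenvalue $\nu$. We use algebraic left $\shD$-modules and write $q_+$ for their direct image. The de Rham functor $\DR$ is a $t$-exact equivalence from regular holonomic complexes to constructible complexes, and it commutes with direct images \cite{HTT}.

A regular holonomic module on a smooth $T$-variety is \emph{monodromic} if $\ft$ acts locally finitely on its sections over $T$-stable open sets. Equivalently, its de Rham complex is locally constant along the $T$-orbits (cf. \cite[\S7]{Br}). This property is preserved by direct images under equivariant maps. Let $D_\mon(X)$ be the category of bounded complexes with monodromic regular holonomic cohomology modules.

For $\cM\in D_\mon(X)$, we write $H^i(X,\cM)$ for the hypercohomology of the underlying complex of $\cO_X$-modules. It is the direct sum of its generalized eigenspaces $H^i(X,\cM)_\nu$, for $\nu\in\ft^*$.

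\begin{lemma}\label{lm:BB}
Assume that $\operatorname{Re}\langle\nu+\rho,\alpha^\vee\rangle\geq0$ for every simple root $\alpha$. Then $H^0(X,-)_\nu$ is exact on monodromic modules, and
\[
H^i(X,\cM)_\nu=H^0(X,\cH^i\cM)_\nu\qquad\text{for }\cM\in D_\mon(X).
\]
\end{lemma}

\begin{proof}
Let $\cN$ be a monodromic module. The map $\pi$ is affine. The generalized $\nu$-eigensheaf of $\pi_*\cN$ is an increasing union of successive extensions of quasi-coherent modules over the sheaf of twisted differential operators
\[
\shD_\nu=(\pi_*\shD_X)^T/(h-\nu(h):h\in\ft).
\]
By the theorem of Beilinson and Bernstein \cite{BB81}, such modules have no higher cohomology if $\langle\nu+\rho,\beta^\vee\rangle\notin\Z_{<0}$ for all positive roots $\beta$. Hence $H^i(X,\cN)_\nu=0$ for $i>0$, and both assertions follow.
\end{proof}

\subsection{Fourier transforms}\label{subsect:fourier}
To reach the other weights we use the intertwining functors of \cite{BB83}, in the form given by symplectic Fourier transforms \cite{KL,BBP}.

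Let $\alpha$ be a simple root, and let $Q_\alpha$ be the derived group of the corresponding minimal parabolic subgroup. The reductive quotient of $Q_\alpha$ is $SL_2$, and $Q_\alpha/N=\C^2\setminus\{0\}$. Therefore $X$ is the complement of the zero section in a symplectic vector bundle of rank two,
\[
j\colon X\hookrightarrow W_\alpha=G\times_{Q_\alpha}\C^2\longrightarrow G/Q_\alpha .
\]
The action of $T$ extends to $W_\alpha$. The coroot $\alpha^\vee$ acts by the Euler vector field $\vartheta$ of the bundle. An element $t\in\ker\alpha$ acts by $[g,v]\mapsto[gt,v]$, which preserves the symplectic form.

The Fourier transform $\mathbf F$ twists a $\shD_{W_\alpha}$-module by the automorphism which, in a symplectic trivialization, fixes the operators of the base and sends
\[
v_1\mapsto\partial_2,\qquad v_2\mapsto-\partial_1,\qquad \partial_1\mapsto-v_2,\qquad\partial_2\mapsto v_1 .
\]
This automorphism fixes the vector fields of $\mathfrak{sl}_2$. It is therefore independent of the trivialization, and it fixes the vector fields coming from $\ker\alpha$. It sends $\vartheta$ to $-\vartheta-2$. Consequently
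\begin{equation}\label{eq:fourier}
H^i(W_\alpha,\cN)_\nu=H^i(W_\alpha,\mathbf F\cN)_{s_\alpha\cdot\nu},\qquad s_\alpha\cdot\nu=s_\alpha(\nu+\rho)-\rho .
\end{equation}
On monodromic complexes, $\mathbf F$ preserves regular holonomicity, and under $\DR$ it corresponds to the Fourier--Sato transform $\mathbf{FS}$, suitably shifted \cite[\S7]{Br}, \cite[\S3]{HK}. Define
\[
\Phi_\alpha=j^*\circ\mathbf F\circ j_+,\qquad \Psi_\alpha=j^{-1}\circ\mathbf{FS}\circ Rj_* .
\]
Then $\Phi_\alpha$ preserves $D_\mon(X)$, and $\DR\circ\Phi_\alpha\simeq\Psi_\alpha\circ\DR$.

\begin{lemma}\label{lm:reflect}
If $\operatorname{Re}\langle\nu+\rho,\alpha^\vee\rangle<0$, then $H^i(X,\cM)_\nu\simeq H^i(X,\Phi_\alpha\cM)_{s_\alpha\cdot\nu}$, functorially in $\cM\in D_\mon(X)$.
\end{lemma}

\begin{proof}
Put $\cN=\mathbf Fj_+\cM$. By \eqref{eq:fourier}, $H^i(X,\cM)_\nu=H^i(W_\alpha,\cN)_{s_\alpha\cdot\nu}$. The cone of $\cN\to j_+j^*\cN$ is supported on the zero section. By Kashiwara's equivalence, the eigenvalues of $\vartheta$ on a module with this support lie in $\{-2,-3,\dots\}$. But
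\[
\langle s_\alpha\cdot\nu,\alpha^\vee\rangle=-\langle\nu+\rho,\alpha^\vee\rangle-1
\]
has real part greater than $-1$. So the cone has no cohomology of weight $s_\alpha\cdot\nu$.
\end{proof}

Let $\mathcal A$ be the finite set of words in the simple roots, including the empty word, whose length is at most the number of positive roots. For $a\in\mathcal A$, let $\Phi_a$ and $\Psi_a$ be the corresponding composite functors.

\begin{prop}\label{prop:surj}
Let $u\colon\cM\to\cM'$ be a morphism in $D_\mon(X)$. If $\cH^i(\Phi_au)$ is surjective for all $i$ and all $a\in\mathcal A$, then $H^i(X,\cM)\to H^i(X,\cM')$ is surjective for all $i$.
\end{prop}

\begin{proof}
It suffices to treat one weight $\nu$. If $\operatorname{Re}\langle\nu+\rho,\alpha^\vee\rangle<0$ for a simple root $\alpha$, Lemma \ref{lm:reflect} lets us replace $(u,\nu)$ by $(\Phi_\alpha u,s_\alpha\cdot\nu)$. This lowers by one the number of positive roots $\beta$ with $\operatorname{Re}\langle\nu+\rho,\beta^\vee\rangle<0$. After a sequence of such steps, indexed by a word in $\mathcal A$, Lemma \ref{lm:BB} applies.
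\end{proof}

\section{Flatness over the character torus}\label{sect:flat}

\subsection{Generic flatness of perverse cohomology}
Let $S$ be a smooth connected affine variety. Write $D^b_c(X,\cO(S))$ for the category of algebraically constructible complexes of $\cO(S)$-modules whose stalks have finitely generated cohomology. It carries the middle perverse $t$-structure, and these categories are stable under direct and inverse images.

On complexes that are locally constant along $T$-orbits, the functors $\Psi_a$ also preserve $D^b_c(X,\cO(S))$. Indeed, $\mathbf{FS}$ preserves $\R$-constructibility and transforms the microsupport by the canonical algebraic isomorphism $T^*W_\alpha\simeq T^*W_\alpha^*$; see \cite[\S\S5.5, 8.4, 8.5]{KS}. A finitely generated $\cO(S)$-module $A$ has a finite resolution by finitely generated projective modules. Hence all these functors commute with $-\otimes^{\mathbf L}_{\cO(S)}A$.

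\begin{lemma}\label{lm:genflat}
Let $\cK\in D^b_c(X,\cO(S))$. There is a dense open subset $S^\circ\subseteq S$ such that, for all $i$, the functor $A\mapsto\pH^i(\cK\otimes^{\mathbf L}A)$ is exact on $\cO(S)$-modules of finite length supported in $S^\circ$.
\end{lemma}

\begin{proof}
Put $\cP^i=\pH^i\cK$, and choose a finite Whitney stratification of $X$ adapted to all $\cP^i$. For the inclusion $e$ of a stratum, the cohomology sheaves of $e^{-1}\cP^i$ and $e^!\cP^i$ are local systems of finitely generated modules. Only finitely many modules occur in this way. Let $S^\circ$ be the open set where all of them are locally free.

Let $A$ have finite length and support in $S^\circ$. The cohomology sheaves of $e^{-1}(\cP^i\otimes^{\mathbf L}A)$ and $e^!(\cP^i\otimes^{\mathbf L}A)$ are obtained from the previous ones by tensoring with $A$, because the higher Tor groups vanish. Thus $\cP^i\otimes^{\mathbf L}A$ is perverse, and $\pH^i(\cK\otimes^{\mathbf L}A)=\cP^i\otimes^{\mathbf L}A$. A short exact sequence of modules now gives a distinguished triangle of perverse sheaves, which is a short exact sequence.
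\end{proof}

\subsection{Lifting cohomology classes}\label{subsect:lifting}
Let $Y'$ be a principal $T$-bundle over a smooth variety, and let $q\colon Y'\to X$ be a $T$-equivariant map. Let $\cS'$ be a monodromic regular holonomic module on $Y'$, and let $f=(f_1,\dots,f_r)$ be invertible $T$-semi-invariant functions on $Y'$.

Put $R=\C[s_1,\dots,s_r]$. For a local Artinian quotient $A$ of $R$, let $\cS'f^s_A$ be the tensor product of $\cS'$ with the regular connection
\[
\Big(\cO_{Y'}\otimes A,\ d+\sum_js_j\frac{df_j}{f_j}\Big),
\]
and put $\cC_A=q_+(\cS'f^s_A)\in D_\mon(X)$. When $A$ is the residue field at $\lambda$, we write $\cC_\lambda$. We say that $\cS'$ has \emph{finite monodromy} if it is the minimal extension of a connection with finite monodromy on a smooth locally closed subvariety.

\begin{prop}\label{prop:strata}
The torus $(\C^*)^r$ is a finite union of smooth connected locally closed subvarieties $S$ with the following property. Let $\lambda\in\Exp^{-1}(S)$, and let $A$ be the quotient of the local ring of the complex manifold $\Exp^{-1}(S)$ at $\lambda$ by a power of its maximal ideal. Then
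\[
H^i(X,\cC_A)\longrightarrow H^i(X,\cC_\lambda)
\]
is surjective for all $i$. If $\cS'$ has finite monodromy, the subvarieties $S$ can be defined over $\overline\Q$.
\end{prop}

\begin{proof}
By Noetherian induction, it suffices to show that every smooth connected affine locally closed subvariety $S_1\subseteq(\C^*)^r$ has a dense open subset $S$ with this property. We use the universal local system, as in \cite{Sa90}. Let $\cL$ be the rank one local system of $\cO(S_1)$-modules on $(\C^*)^r$ whose monodromy around the $j$-th factor is the $j$-th coordinate function of $S_1$. For $a\in\mathcal A$, set
\[
\cK_a=\Psi_a\,Rq_*\big(\DR(\cS')\otimes_\C f^{-1}\cL\big)\in D^b_c(X,\cO(S_1)).
\]
Let $S$ be the intersection of the open sets that Lemma \ref{lm:genflat} attaches to these finitely many complexes.

Let $\lambda$ and $A$ be as in the statement. The map $\Exp$ makes $A$ an $\cO(S_1)$-algebra of finite length. Under this structure, $f^{-1}\cL\otimes A$ is the sheaf of flat sections of the connection above. Hence
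\[
\DR(\Phi_a\cC_A)\simeq\cK_a\otimes^{\mathbf L}A,
\]
compatibly with the reduction $A\to\C$. By Lemma \ref{lm:genflat} and the Riemann--Hilbert correspondence, $\cH^i(\Phi_a\cC_A)\to\cH^i(\Phi_a\cC_\lambda)$ is surjective for all $i$ and $a$. Proposition \ref{prop:surj} gives the required surjectivity.

If $\cS'$ has finite monodromy, then $\DR(\cS')$ comes by extension of scalars from a complex of $\overline\Q$-vector spaces. When $S_1$ is defined over $\overline\Q$, so are the $\cK_a$, and so is $S$. The induction can therefore be carried out over $\overline\Q$.
\end{proof}

\section{Linearity of jump loci}\label{sect:linear}

\subsection{Geometric families}
Let $L\subseteq H\subseteq G$ be reductive subgroups, not necessarily connected. Consider the following data:
\begin{enumerate}[label=$(\arabic*)$]
\item a smooth locally closed subvariety $\iota\colon Y\hookrightarrow X$, stable under $L\times T$, such that $\iota$ is an affine morphism;
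\item an $L$-equivariant monodromic regular holonomic $\shD_Y$-module $\cS$;
\item invertible functions $f_1,\dots,f_r$ on $Y$ that are $L$-invariant and $T$-semi-invariant.
\end{enumerate}
For a local Artinian quotient $A$ of $R$, the direct image $\cM_A=\iota_+(\cS f^s_A)$ is an $L$-equivariant $\shD_X$-module. Each $H^i(X,\cM_A)_\nu$ is therefore a $(\g,L)$-module.

\begin{definition}\label{def:geometric}
A \emph{family} is a $(\g,L)$-module $V$ with a commuting action of $R$ that makes it $R$-flat. It is \emph{geometric}, with datum $(Y,\cS,f)$, if for every $\lambda\in\C^r$ there is a weight $\nu(\lambda)\in\ft^*$ such that
\[
H^0(X,\cM_A)_{\nu(\lambda)}\simeq V\otimes_RA,\qquad H^i(X,\cM_A)_{\nu(\lambda)}=0\quad(i>0),
\]
naturally in the local Artinian quotients $A$ of $R$ supported at $\lambda$.
\end{definition}

We write $V_A=V\otimes_RA$, and $V_\lambda$ for the fiber at $\lambda$. For a bounded set $\Omega\subset\C^r$, let $R_\Omega$ be the localization of $R$ at the polynomials that have no zero in $\Omega$.

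\begin{definition}
A family $V$ is \emph{admissible} if $H_i(\h,L;V\otimes F)\otimes_RR_\Omega$ is finitely generated over $R_\Omega$ for every $i$, every bounded $\Omega$ and every finite-dimensional algebraic representation $F$ of $H$.
\end{definition}

\begin{theorem}\label{thm:main}
Fix $L\subseteq H$ and a datum $(Y,\cS,f)$. There is a finite set $\mathfrak S$ of translated subtori with the following properties.
\begin{enumerate}[label=$(\arabic*)$]
\item For every admissible geometric family $V$ with this datum, and all $i$ and $F$, the function $\lambda\mapsto\dim H_i(\h,L;V_\lambda\otimes F)$ is $\mathfrak S$-linear.
\item Assume moreover that $\cS$ has finite monodromy, and that $V$ remains admissible when all the data are conjugated by any automorphism of the field $\C$. Then only torsion translates are needed in $(1)$.
\end{enumerate}
\end{theorem}

\subsection{Homology as a direct image}
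The next lemma is a version of the localization of Zuckerman functors (cf. \cite{MP,Ki}). Let $\varepsilon$ be the character of $L$ on $\bigwedge^d(\h/\fl)$, where $d=\dim\h/\fl$. It has order at most two, since $\h/\fl$ carries an invariant non-degenerate symmetric form. Put
\[
Y'=H\times_LY,\qquad q\colon Y'\to X,\quad[h,y]\mapsto hy .
\]
Let $\cS'$ be the module on $Y'$ obtained by descent from $\cO_H\boxtimes\cS$, with its equivariant structure twisted by $\varepsilon$. The functions $f_j$ descend to $Y'$, so we are in the setting of \S\ref{subsect:lifting}. If $\cS$ has finite monodromy, then so does $\cS'$, because $L$ has finitely many components.

\begin{lemma}\label{lm:zuck}
Let $V$ be geometric and let $A$ be supported at $\lambda$. With $H$ acting on $\cO(H)$ by right translations, there is an isomorphism, natural in $A$,
\[
H_i\big(\h,L;V_A\otimes\cO(H)\big)\simeq H^{-i}(X,\cC_A)_{\nu(\lambda)} .
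\]
\end{lemma}

\begin{proof}
Let $X'=H\times_LX$, and let $p\colon X'\to X$ be the action map. It identifies $X'$ with $H/L\times X$ over $X$. Let $\cM'$ be the descent of $\cO_H\boxtimes(\cM_A\otimes\varepsilon)$ to $X'$. Then
\[
\cC_A=p_+\cM'=Rp_*\big(\Omega^\bullet_{X'/X}\otimes\cM'\big)[d].
\]
The fibers of the map $H\times X\to X$, $(h,x)\mapsto hx$, are the orbits of the free action $g\cdot(h,x)=(hg^{-1},gx)$ of $H$. Relative forms on $X'$ are the $L$-basic relative forms on $H\times X$. Since $L$ is reductive, we obtain
\[
H^b\big(X',\Omega^c_{X'/X}\otimes\cM'\big)=\Hom_L\Big(\textstyle\bigwedge^c(\h/\fl),\ \cO(H)\otimes H^b(X,\cM_A)\otimes\varepsilon\Big),
\]
and the relative de Rham differential becomes the Chevalley--Eilenberg differential. The algebra $\ft$ acts through the factor $H^b(X,\cM_A)$.

In weight $\nu(\lambda)$ only the terms with $b=0$ survive. Hence $H^{-i}(X,\cC_A)_{\nu(\lambda)}$ equals $H^{d-i}(\h,L;\cO(H)\otimes V_A\otimes\varepsilon)$. By Poincar\'e duality for relative Lie algebra cohomology \cite[Ch.~III]{KV}, this is the asserted homology group.
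\end{proof}

\subsection{Proof of the linearity theorem}
We need the following theorem of Ax \cite{Ax}.

\begin{lemma}[Ax]\label{lm:Ax}
If $Z\subseteq\C^r$ is an irreducible algebraic subvariety, then the Zariski closure of $\Exp(Z)$ is a translated subtorus.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:strata} to $(Y',\cS',f)$, and call the resulting subvarieties \emph{strata}. Let $\mathfrak S$ consist of those closures of strata that are translated subtori. It does not depend on $V$ or $F$. Fix $V$ and $F$, and put $m_i(\lambda)=\dim H_i(\h,L;V_\lambda\otimes F)$.

\smallskip
\emph{Step 1: the components of $J=\{m_i\geq k\}$ are algebraic.}
The standard complex
\[
C_\bullet=\big(\textstyle\bigwedge^\bullet(\h/\fl)\otimes V\otimes F\big)_L
\]
is a bounded complex of flat $R$-modules, and $C_\bullet\otimes_RA$ computes $H_\bullet(\h,L;V_A\otimes F)$. Let $\Omega$ be an open ball. The ring $R_\Omega$ is regular and Noetherian. By admissibility, $C_\bullet\otimes R_\Omega$ is quasi-isomorphic to a bounded complex of finitely generated projective modules. So $m_i$ is finite, and $J\cap\Omega$ is the intersection of $\Omega$ with an algebraic set.

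In particular, $J$ is a closed analytic subset of $\C^r$. An irreducible component $Z$ of $J$ shares a non-empty open subset with an irreducible algebraic variety. That variety is also analytically irreducible, so it equals $Z$.

\smallskip
\emph{Step 2: each $m_i$ is locally constant on $\Exp^{-1}(S)$, for every stratum $S$.}
Let $(O,\mathfrak n)$ be the local ring of $\Exp^{-1}(S)$ at a point $\lambda$, and let $A=O/\mathfrak n^n$. As $H$ is reductive, $F$ is a direct summand of a finite sum of copies of $\cO(H)$. By Lemma \ref{lm:zuck} and Proposition \ref{prop:strata}, the maps
\[
H_j(C_\bullet\otimes_RA)\longrightarrow H_j(C_\bullet\otimes_RO/\mathfrak n)
\]
are surjective for all $j$ and $n$.

Replace $C_\bullet\otimes_RO$ by a minimal complex $(D_\bullet,\partial)$ of finite free $O$-modules, so that $\partial\equiv0$ modulo $\mathfrak n$. The target of the map above is then $D_j/\mathfrak nD_j$. By Nakayama's lemma, $D_j\otimes A$ is generated by cycles, that is, $\partial\equiv0$ modulo $\mathfrak n^n$. This holds for all $n$, so $\partial=0$. Hence $m_i$ is constant near $\lambda$ on $\Exp^{-1}(S)$.

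\smallskip
\emph{Step 3: linearity.}
Let $Z$ be an irreducible component of $J$. By Step 1 and Lemma \ref{lm:Ax}, the Zariski closure $S_Z$ of $\Exp(Z)$ is a translated subtorus. Some stratum $S$ contains a dense open subset of $S_Z$. Choose $\lambda\in Z$ that is mapped into this open subset and lies on no other component of $J$.

The germ of $Z$ at $\lambda$ is then contained in $\Exp^{-1}(S)$. Conversely, by Step 2, the germ of $\Exp^{-1}(S)$ at $\lambda$ is contained in $J$, hence in $Z$. Thus $\dim S=\dim Z\leq\dim S_Z$. Since $S_Z\subseteq\overline S$, we get $S_Z=\overline S\in\mathfrak S$. Finally, $Z$ lies in a connected component of $\Exp^{-1}(S_Z)$, which is an affine subspace of dimension $\dim Z$. So $Z$ equals this component, which proves $(1)$.

\smallskip
\emph{Step 4: rationality.}
Here we follow \cite{Si}. The subspace $Z$ is defined by equations $\sum_ja_js_j=c$ with $a_j\in\Z$ and $c\in\C$. Under the assumptions of $(2)$, the strata are defined over $\overline\Q$, so $e^{2\pi ic}$ is algebraic.

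Let $\gamma$ be an automorphism of $\C$. The conjugate family is geometric and admissible. Its datum has finite monodromy, since this means that a connection becomes trivial on a finite \'etale cover. The subspace $\gamma(Z)$ is a component of one of its jump loci. Hence $e^{2\pi i\gamma(c)}$ is algebraic for every $\gamma$. It follows that $c$ has only countably many conjugates, so $c$ is algebraic. By the Gelfond--Schneider theorem, $c$ and $e^{2\pi ic}$ can both be algebraic only if $c\in\Q$. Thus $S_Z$ is a torsion translate.
\end{proof}

\section{Induced representations and Verma modules}\label{sect:appl}

In both applications we may replace the ambient complex group by a finite central cover with simply connected derived group, and its subgroups by their preimages. This does not change the homology groups. We choose the Borel subgroup so that $TN\subseteq P$ and $T\subseteq M$. Then $X_M=P/N=M/(M\cap N)$ is the base affine space of $M$. The group $G$ acts on functions by $(g\psi)(x)=\psi(g^{-1}x)$.

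\subsection{Parabolic induction as a geometric family}
We keep the notation of \S\ref{subsect:introreal}. Let $\sigma_R=\sigma\otimes R$, where $x\in\fm$ acts by $\sigma(x)+\sum_js_j\,d\omega_j(x)$ and the nilradical of $\fp$ acts by zero. In the compact picture, the modules $I_\lambda$ are the fibers of the family
\[
V=(\cO(K)\otimes\sigma_R)^{K_M}.
\]
The following realization is standard (cf. \cite{HMSW}).

\begin{lemma}\label{lm:psgeom}
The family $V$ is geometric. If the infinitesimal character of $\sigma$ is rational, its datum can be chosen with finite monodromy.
\end{lemma}

\begin{proof}
We have $\fk+\fp=\g$ and $K\cap P=K_M$. Hence $KP/P=K/K_M$ is an affine open subset of $G/P$. Its preimage in $X$ is
\[
Y=KP/N=K\times_{K_M}X_M,
\]
and the inclusion $\iota\colon Y\hookrightarrow X$ is affine.

By \cite{BB81}, $\sigma$ is the module of global sections of an irreducible $K_M$-equivariant twisted $\shD$-module on the flag variety of $M$. The twist $\nu_0$ can be taken to satisfy the hypothesis of Lemma \ref{lm:BB} for $M$. Let $\cS_0$ be the pullback of this module to $X_M$. Then
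\[
H^0(X_M,\cS_0)_{\nu_0}=\sigma,\qquad H^i(X_M,\cS_0)_{\nu_0}=0\quad(i>0).
\]
The group $K_M\times T$ has finitely many orbits on $X_M$. So $\cS_0$ is regular holonomic, and it is the minimal extension of a connection on one orbit. If $\nu_0$ is rational, this connection is equivariant for a finite cover of $K_M\times T$, and therefore has finite monodromy.

Let $\cS$ be the descent of $\cO_K\boxtimes\cS_0$ to $Y$. Put $f_j(kmN)=\omega_j(m)^{-1}$ and $\nu(\lambda)=\nu_0-\sum_j\lambda_j\,d\omega_j$. For $A$ supported at $\lambda$ we have
\[
H^i(X,\cM_A)_{\nu(\lambda)}=\big(\cO(K)\otimes H^i(X_M,\cS_0)_{\nu_0}\otimes A\,f^s\big)^{K_M}.
\]
This vanishes for $i>0$. For $i=0$, restriction to $X_M$ is a $(\fp,K_M)$-map to $\sigma_R\otimes_RA$, because the vector fields of $\fp$ are tangent to $X_M$ and those of its nilradical vanish there. By Frobenius reciprocity it induces a $(\g,K)$-map to $V_A$. In the compact picture this map is the identification displayed above, so it is an isomorphism.
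\end{proof}

\subsection{Admissibility}
Fix a bounded set $\Omega$, and put $V_\Omega=V\otimes_RR_\Omega$. The next lemma rests on Sabbah's theorem on $b$-functions in several variables \cite{Sa87}. The stabilization of lattices over bounded sets that it implies is also used in \cite[\S5.1]{Wu}.

\begin{lemma}\label{lm:fg}
The module $V_\Omega$ is finitely generated over $U(\g)\otimes R_\Omega$, and the center of $U(\g)$ acts on it through $R$.
\end{lemma}

\begin{proof}
Let $\cV$ be the subsheaf of $\pi_*\iota_*(\cS[s]f^s)$ on which $\ft$ acts by $\nu_0-\sum_js_j\,d\omega_j$. Then $V=\Gamma(\cB,\cV)$. The center of $U(\g)$ acts on $X$ by operators in $U(\ft)$, which gives the second assertion.

The complement of $Y/T$ in $\cB$ is a divisor. Let $U\subseteq\cB$ be an affine open set over which $\pi$ is trivial and this divisor has an equation $g_0$. Then $\cV|_U\simeq\cN[s]f^s$, where $\cN=\cN[1/g_0]$ is a holonomic $\shD_U$-module and the $f_j$ are units on $\{g_0\neq0\}$. Choose $e$ such that $g_j=g_0^ef_j$ is regular for $1\leq j\leq r$. With $s_0=-e\sum_{j\geq1}s_j$ we have $f^s=\prod_{j=0}^rg_j^{s_j}$.

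For the moment, regard $s_0,\dots,s_r$ as independent variables. Sabbah's theorem states that for every section $u$ of $\cN$ there is a product $b$ of polynomials $\sum_ja_js_j+c$, with $(a_j)\in\N^{r+1}\setminus\{0\}$ and $c\in\C$, such that
\[
b(s_0,\dots,s_r)\,u\prod_jg_j^{s_j}\in\shD_U[s_0,\dots,s_r]\cdot u\prod_jg_j^{s_j+1}.
\]
Shift all variables by $-n$, and then substitute $s_0=-e\sum_{j\geq1}s_j$. For $n\gg0$ the resulting polynomial has no zero on $\Omega$. Letting $u$ run through a finite set of generators of $\cN$, we see that the increasing sequence of submodules
\[
\sum_u(\shD_U\otimes R_\Omega)\cdot(g_0\cdots g_r)^{-n}\,uf^s
\]
is stationary. Its union is $\cV|_U\otimes_R R_\Omega$, which is therefore coherent over $\shD_U\otimes R_\Omega$.

Now choose a good filtration of $\cV\otimes_R R_\Omega$, with $R_\Omega$ in degree zero. The graded module is a coherent sheaf on $T^*\cB\times\Spec R_\Omega$. The moment map $T^*\cB\to\g^*$ is proper, so the global sections of this sheaf are finitely generated over $\Sym(\g)\otimes R_\Omega$. They contain $\gr V_\Omega$, and the first assertion follows.
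\end{proof}

Let $\Nil\subseteq\g^*$ be the nilpotent cone. Consider the following condition:
\begin{equation}\label{eq:N}
\text{$\{0\}$ is the only closed $L$-orbit in }\Nil\cap\h^\perp\cap\fk^\perp. \tag{N}
\end{equation}

\begin{lemma}\label{lm:N}
If $H$ is spherical, then \eqref{eq:N} holds.
\end{lemma}

\begin{proof}
Let $c$ be the conjugation of $\g$ with respect to the compact form determined by $\theta$. It commutes with $\theta$ and preserves $\h$ and $\fl$. Identify $\g^*$ with $\g$ by a form $B$ that is invariant under $G$ and $\theta$, and for which $-B(x,cx)$ is a positive definite Hermitian form. By the Kempf--Ness theorem \cite{KN}, an $L$-orbit is closed if and only if it contains a point $x$ with $[x,cx]\perp\fl$. The same criterion holds for $H$ and $\h$.

Let $x\in\Nil\cap\h^\perp\cap\fk^\perp$ satisfy $[x,cx]\perp\fl$. Both $x$ and $cx$ lie in $\g^{-\theta}$, so $[x,cx]$ lies in $\fk$ and is orthogonal to $\h^{-\theta}$. Hence $[x,cx]\perp\h$, and the orbit $H\cdot x$ is closed.

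Since $H$ is spherical, $\cO(\h^\perp)^H$ is a finite module over $\cO(\g^*)^G$, by a theorem of Knop \cite{Kn}. Therefore every homogeneous $H$-invariant of positive degree vanishes on $\Nil\cap\h^\perp$. Invariants separate closed orbits, so $x=0$.
\end{proof}

\begin{prop}\label{prop:adm}
If \eqref{eq:N} holds, then $V$ is admissible, and so are its conjugates by the automorphisms of $\C$.
\end{prop}

\begin{proof}
By Lemma \ref{lm:fg}, $V_\Omega$ is generated by a $K$-stable finitely generated $R_\Omega$-submodule. This submodule and the order filtration of $U(\g)$ define a filtration of $V_\Omega$. The module $\gr V_\Omega$ is finitely generated over $\Sym(\g)\otimes R_\Omega$. It is killed by $\fk$ and by the $G$-invariants of positive degree.

Filter the standard complex of $V_\Omega\otimes F$ by giving $\h/\fl$ degree one. The graded complex consists of the $L$-invariants in the Koszul complex of $\h/\fl$ acting on $\gr V_\Omega\otimes F$. The homology of this Koszul complex is a finitely generated $L$-equivariant module over $\cO(\mathcal Z)\otimes R_\Omega$, where $\mathcal Z$ is the scheme $\Nil\cap\h^\perp\cap\fk^\perp$.

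As $L$ is reductive, the invariants of this homology are finitely generated over $\cO(\mathcal Z)^L\otimes R_\Omega$. By \eqref{eq:N}, $\cO(\mathcal Z)^L$ is finite-dimensional. So the graded complex has finitely generated homology over $R_\Omega$. The filtration is exhaustive and bounded below, and hence the same holds for the standard complex.

This proof and that of Lemma \ref{lm:fg} use only the algebraic datum $(Y,\cS,f)$, its $K$-equivariance, and condition \eqref{eq:N}. They therefore apply to every conjugate.
\end{proof}

\begin{remark}
Sphericity enters only through \eqref{eq:N}. This condition also holds for the diagonal subgroup of $SO(n,1)^3$, for every $n\geq2$. In that case $\Nil\cap\h^\perp\cap\fk^\perp$ consists of the triples of isotropic vectors in $\C^n$ with sum zero. Such a triple spans an isotropic subspace, so a one-parameter subgroup of $SO_n$ contracts it to $0$. Thus Theorem \ref{thm:A} also holds for these triple products.
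\end{remark}

\subsection{Verma modules}
Let $P$ be a parabolic subgroup of a connected complex reductive group $G$, with Levi factor $M$, and let $\omega_1,\dots,\omega_r$ be a basis of the characters of $M$. The modules $\mathbb M(E,\lambda)$ are the fibers of an $R$-free family $\mathbb M(E,s)$.

\begin{lemma}\label{lm:vermageom}
For $L=\{1\}$, the family $\mathbb M(E,s)$ is geometric. Its datum has finite monodromy and does not depend on $E$.
\end{lemma}

\begin{proof}
Take the closed subvariety $Y=X_M$, the module $\cS=\cO_Y$, and the functions $f_j=\omega_j^{-1}$. Let $U^-$ be the unipotent radical of the opposite parabolic subgroup, with Lie algebra $\mathfrak u^-$. Then $Y$ has the open neighborhood $U^-\times X_M$ in $X$. On it, $\cM_A$ is the external product of the delta module at $1\in U^-$ with $\cO_Yf^s_A$. Therefore
\[
H^i(X,\cM_A)=U(\mathfrak u^-)\otimes H^i(X_M,\cO)\otimes\det(\g/\fp)\otimes A\,f^s .
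\]
The sections killed by the ideal of $Y$ form the $\fp$-submodule $H^0(X_M,\cO)\otimes\det(\g/\fp)\otimes A\,f^s$, and $H^0(X,\cM_A)$ is induced from this submodule.

By the Borel--Weil--Bott theorem, there is a weight $\nu_0$ with $H^0(X_M,\cO)_{\nu_0}\simeq E\otimes\det(\g/\fp)^{-1}$ and with no higher cohomology in weight $\nu_0$. We take $\nu(\lambda)=\nu_0-\sum_j\lambda_j\,d\omega_j$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The family with fibers $I_\lambda$ is geometric by Lemma \ref{lm:psgeom}. It is admissible, together with its conjugates, by Lemma \ref{lm:N} and Proposition \ref{prop:adm}. Both assertions now follow from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Symmetric subgroups are spherical. By the automatic continuity theorem of van den Ban--Delorme and Brylinski--Delorme \cite{BaD,BrD}, restriction to $K$-finite vectors is an isomorphism
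\[
\Hom_{H(\R)}(I_\lambda^\infty,\C)\simeq\Hom_{\h,L}(I_\lambda,\C).
\]
So the function in question is $m_{0,\C}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We use the notation of \S\ref{subsect:introverma}. Let $n=\dim\fp'$ and $E''=(E'\otimes\bigwedge^n\fp')^*$. Shapiro's lemma and Poincar\'e duality for $\fp'$ give
\begin{align*}
\Ext^i_{U(\g')}\big(\mathbb M'(E',\mu),\mathbb M(E,\lambda)\big)
&\simeq H^i\big(\fp';\mathbb M(E,\lambda)\otimes(E'_\mu)^*\big)\\
&\simeq H_{n-i}\big(\fp';\mathbb M(E,\lambda)\otimes E''_{-\mu}\big)\\
&\simeq H_{n-i}\big(\g';\mathbb M(E,\lambda)\otimes\mathbb M'(E'',-\mu)\big).
\end{align*}
The modules in the last line form a family of generalized Verma modules for $G\times G'$, attached to $P\times P'$ and to the characters $\omega_j$ and $(\omega'_j)^{-1}$. By Lemma \ref{lm:vermageom} this family is geometric, with a datum of finite monodromy that does not depend on $E$ or $E'$. We take $H$ to be the diagonal $G'$ and $L=\{1\}$.

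It remains to check admissibility. Let $R$ be the polynomial ring in $(\lambda,\mu)$, and let $F$ be a finite-dimensional algebraic representation of $H$. The homology of the family is computed by the complex
\[
\textstyle\bigwedge^\bullet\fp'\otimes U(\mathfrak u^-)\otimes E\otimes E''\otimes F\otimes R .
\]
The cocharacter $\xi$ decomposes this complex into a direct sum of subcomplexes $C^{(k)}$, indexed by a discrete set of rational numbers $k$. Each $C^{(k)}$ is free of finite rank over $R$, because the weights of $\xi$ on $\mathfrak u^-$ are negative.

The element $d\xi\in\fp'$ acts on $C^{(k)}$ by $k+\ell(\lambda,\mu)$, where $\ell$ is a linear form independent of $k$. This action is homotopic to zero. For bounded $\Omega$, the polynomial $k+\ell$ is a unit of $R_\Omega$ for all but finitely many $k$. So only finitely many $C^{(k)}\otimes R_\Omega$ have non-zero homology, and the family is admissible. Its conjugates are families of the same kind. Theorem \ref{thm:main} completes the proof.
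\end{proof}

\end{document}
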